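\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zet}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\trho}{\tilde\rho}

\begin{document}
\title{The Witten index of hard squares on even cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the generating function of the Euler characteristics of independence complexes of cylindrical square grids with a fixed even circumference. As a function of the height, the Euler characteristic is periodic when the circumference is $2$ modulo $4$, and we find its least period. It has linear growth when the circumference is divisible by $4$. These results, together with a short argument about necklaces, prove three conjectures of Adamaszek. We also compute the characteristic polynomial of the hard squares transfer matrix with free boundary at activity $-1$. All its zeroes are roots of unity, which answers a question of Jonsson and confirms an observation of Fendley, Schoutens and van Eerten.
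\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

This paper continues a line of work \cite{JonRhombus,BLN,Thapper,JonCylinder,Ada} which began with the study of the hard squares model at activity $-1$ by Fendley, Schoutens and van Eerten \cite{FSE}.

The independent sets of a graph $G$ are the faces of its \emph{independence complex} $\ind(G)$. The \emph{Witten index} of $G$ is
$$Z(G)=\sum_{\sigma\in\ind(G)}(-1)^{|\sigma|}=1-\chi(\ind(G)),$$
where, as always in this paper, the empty face is included. Let $P_m$ be the path on $\{1,\ldots,m\}$ and $C_n$ the cycle on $\zet/n$. By convention $C_2=P_2$ and $C_1$ is a looped vertex. We study the cylinders $P_m\times C_n$ and the series
$$f_n(t)=\sum_{m\geq0}Z(P_m\times C_n)\,t^m .$$

Jonsson \cite{JonRhombus} expressed the Witten index of the torus $C_m\times C_n$ in terms of rhombus tilings. Building on work of Thapper \cite{Thapper}, he later proved \cite{JonCylinder} that for odd $n$
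\begin{equation}
\label{eq:jonsson}
Z(P_m\times C_n)=\begin{cases}-2&\text{if }3\mid\gcd(m-1,n),\\ 1&\text{otherwise,}\end{cases}
\end{equation}
and left the even case open. The best general result known to us in that case is due to Adamaszek \cite[Thm.~1.3]{Ada}: each $f_{2n}(t)$ is rational and its poles are roots of unity, so $Z(P_m\times C_{2n})$ grows at most polynomially in $m$. For some small values of the height or of the circumference the homotopy type is also known \cite{Koz,Thapper,Iriye,Ada,Okura}.

Our main result determines all the functions $f_{2n}(t)$. For $\sigma\in\ind(C_n)$ let $d(\sigma)$ be the number of distinct rotations of $\sigma$ and set
$$h(\sigma)=\frac{d(\sigma)}{n}\,(2n-3|\sigma|),\qquad \epsilon(\sigma)=(-1)^{n-|\sigma|}.$$
Then $h(\sigma)$ is a positive integer. Let $\vartheta_n=2$ if $3\mid n$ and $\vartheta_n=-1$ otherwise.

\begin{theorem}
\label{thm:main}
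For every $n\geq1$ we have
$$f_{2n}(t)=\frac{1+\vartheta_nt-t^2+2tF_n(t)}{1+t^3},\qquad\text{where}\qquad F_n(t)=\sum_{\sigma\in\ind(C_n)}\frac{t^{h(\sigma)}}{1-\epsilon(\sigma)t^{h(\sigma)}}.$$
\end{theorem}

For example,
$$f_6(t)=\frac{1-t}{1+t^2}+\frac{3t}{1-t^3},\qquad f_{10}(t)=\frac{1-t}{1+t^2}+\frac{10t^5}{(1+t^4)(1-t^7)}.$$
The formula lets us replace polynomial growth with the exact order of growth.

\begin{theorem}
\label{thm:columns}
Fix $n\geq1$ and let $z_m=Z(P_m\times C_{2n})$ for $m\geq0$.
\begin{itemize}
\item[a)] If $n$ is odd then all poles of $f_{2n}$ are simple and $z_m$ is periodic. Its least period is the least common multiple of $4$, the numbers $2n-3k$ with $k$ odd, and the numbers $4n-6k$ with $k$ even, where $1\leq k<n/2$.
\item[b)] If $n$ is even then all poles of $f_{2n}$ have order at most two. There is at least one double pole, and every double pole satisfies $t^3=-1$. Hence $z_m=m\,u_m+v_m$, where $v_m$ is periodic, $u_{m+3}=-u_m$, and $u_m$ is not identically zero.
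\item[c)] If $n\neq2$ then $f_{2n}(t)\,(1-(-1)^nt^2)\prod_{1\leq k<n/2}(1-t^{4n-6k})$ is a polynomial.
\end{itemize}
\end{theorem}

Parts a) and b) prove \cite[Conj.~1.5]{Ada}. For $2n=2,6,\ldots,22$ part a) returns the periods $4$, $12$, $56$, $880$, $360$, $276640$ computed there. Part c) is \cite[Conj.~1.4]{Ada}. For $n=2$ it holds once the factor with $k=1$ is retained, since $f_4(t)=(1+t^2)/((1+t)(1-t^2))$.

The method of \cite{Ada} fixes the circumference and removes one row at a time. We instead fix the height and go around the cylinder. Let $V_m$ be the $\rat$-vector space with basis $\ind(P_m)$, and define the \emph{transfer matrix} $T_m$ by
$$T_m\sigma=(-1)^{|\sigma|}\sum_{\tau\in\ind(P_m),\ \tau\cap\sigma=\emptyset}\tau,\qquad\text{so that}\qquad Z(P_m\times C_n)=\tr T_m^n.$$
Computations for $m\leq9$ led the authors of \cite{FSE} to suggest that all eigenvalues of $T_m$ are roots of unity, and Baxter \cite{Baxter} tabulated further cases. Equivalently, $Z(P_m\times C_n)$ should be periodic in $n$. This is the question of Jonsson recalled at the end of \cite[Sect.~1]{Ada}. Its analogue for tori was settled in \cite{JonRhombus}.

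Let $Q_m(z)=\det(1-zT_m)$. Every cyclic sequence $w$ of $1$s and $2$s is the $j$-fold repetition of a primitive one. If the primitive sequence has $p$ twos and $q$ ones, put
$$\pi_w(z)=1-(-1)^{(p+q)(j-1)}z^{2p+4q}.$$

\begin{theorem}
\label{thm:rows}
The transfer matrices have the following properties.
\begin{itemize}
\item[a)] All eigenvalues of $T_m$ are roots of unity. Hence $Z(P_m\times C_n)$ is periodic in $n$.
\item[b)] We have $Q_0=1-z$, $Q_1=1-z+z^2$, $Q_2=(1-z)(1+z^2)$ and, for $m\geq3$,
$$Q_m(z)\,Q_{m-3}(-z)=\prod_w\pi_w(z),$$
where $w$ runs over the sequences of $1$s and $2$s with sum $m-1$, up to rotation.
\item[c)] The Jordan blocks of $T_m$ have size at most two. The eigenvalue $\mu$ of a block of size two satisfies $\mu^6=1$, and $\mu=\pm1$ unless $m\equiv1\pmod3$.
\end{itemize}
\end{theorem}

Since $Z(P_m\times P_n)$ is an entry of $T_m^{n+1}$, it follows that $Z(P_m\times P_n)=O(n)$ for every fixed $m$. This limits the possible growth in \cite[Problem~1.4]{MW}, which asks when that sequence is bounded. We do not settle that problem, and we do not determine any new homotopy types.

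Section~\ref{sect:prereq} describes the chain complexes of the spaces $\ind(C_N)$ in terms of words. In Section~\ref{sect:words} we construct a basis of $V_m$ indexed by words and deduce the key result, Theorem~\ref{thm:exact}, which builds $T_m^2$ from rotations of those chain complexes. An example follows in Section~\ref{sect:example}, and the three theorems above are proved in Section~\ref{sect:proofs}. Formula \eqref{eq:jonsson} is used only for Theorem~\ref{thm:rows}.b). Section~\ref{sect:neck} is independent of the rest and proves the necklace conjecture \cite[Conj.~7.4]{Ada}.

\section{Prerequisites on independence complexes of cycles}
\label{sect:prereq}

Let $R=\rat\langle a,b\rangle$ be the free algebra on two letters. We picture $a$ as a monomer covering one cell and $b$ as a dimer covering two. Let $R(p,q)$ be the span of the words with $p$ letters $a$ and $q$ letters $b$; it is zero if $p<0$ or $q<0$. Such a word $w$ has \textbf{width} $p+2q$ and \textbf{height} $2p+q$, and we write $q(w)=q$. Let $R_h$ be the span of the words of height $h$.

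Define linear operators $r,s,c,\partial$ on $R$ by $r1=s1=0$ and, for a word $w$,
\begin{gather*}
r(wa)=w,\qquad r(wb)=0,\qquad s(wa)=0,\qquad s(wb)=(-1)^{q(w)}w,\\
cw=r(aw),\qquad \partial w=\sum_{w=w_1bw_2}(-1)^{q(w_1)}w_1aaw_2 .
\end{gather*}

\begin{lemma}
\label{lem:rules}
The following hold for $w\in R$.
\begin{itemize}
\item[a)] If $(p,q)\neq(0,0)$ then $(r,s):R(p,q)\to R(p-1,q)\oplus R(p,q-1)$ is an isomorphism.
\item[b)] $r(bw)=b\,rw$ and $s(aw)=a\,sw$. If $w$ has no constant term then also $cw=a\,rw$ and $s(bw)=-b\,sw$.
\item[c)] $\partial^2=0$, $s\partial=-\partial s$ and $r\partial w=\partial rw+(sw)a$. In particular $r^2\partial=r\partial r+s$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts a) and b) follow by looking at the last letter. In $\partial^2w$ the two orders of replacing a pair of letters $b$ have opposite signs. For the rest of c) apply $r$ and $s$ to $\partial(wa)=(\partial w)a$ and $\partial(wb)=(\partial w)b+(-1)^{q(w)}waa$.
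\end{proof}

For $N=p+2q\geq1$ let $\CC(p,q)$ be the rational chain group of $\ind(C_N)$ spanned by the faces with $q$ vertices. We use augmented chains and orient faces by the order $0<1<\cdots<N-1$. Represent the vertex $i$ by a dimer on the cells $i,i+1$ modulo $N$. A face not containing $0$ becomes a word covering the cells $1,\ldots,N$. A face containing $0$ is determined by the word covering the cells $2,\ldots,N-1$. Thus
$$\CC(p,q)=R(p,q)\oplus R(p,q-1).$$
The boundary map $D:\CC(p,q)\to\CC(p+2,q-1)$ and the chain map $\rho$ induced by the rotation $i\mapsto i+1$ are
\begin{equation}
\label{eq:Drho}
D(\varphi,\psi)=(\partial\varphi+a\psi a,\ -\partial\psi),\qquad \rho(\varphi,\psi)=(c\varphi+b\psi,\ s\varphi).
\end{equation}
The sign in the definition of $s$ accounts for the last vertex $N-1$ becoming the first vertex $0$.

On the chains of $\ind(C_N)$ define the \textbf{twisted rotation} $\trho=(-1)^{N+1}\rho$. It commutes with $D$ and satisfies $\trho^N=1$.

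Let $\BB(p,q)\subseteq\KK(p,q)\subseteq\CC(p,q)$ be the spaces of boundaries and of cycles. We group them by height, which mixes different values of $N$. For $h\geq1$ let $\BB_h\subseteq\KK_h\subseteq\CC_h$ be their direct sums over $2p+q=h$, and let $\HH_h=\KK_h/\BB_h$. Since $D$ raises the height by $3$, we have
\begin{equation}
\label{eq:CKB}
\CC_h/\KK_h\cong\BB_{h+3},\qquad \BB_1=\BB_2=\BB_3=0,
\end{equation}
and the isomorphism commutes with $\trho$.

\begin{lemma}
\label{lem:homology}
Let $j$ be the integer nearest to $N/3$. The reduced homology of $\ind(C_N)$ is concentrated in $q=j$. The eigenvalues of $\trho$ on it are $e^{\pm2\pi i/3}$, once each, if $3\mid N$, and a single $1$ otherwise. Consequently $\tr(\trho^n|\HH_h)$ equals $\vartheta_n$ if $3\mid h$ and $1$ otherwise.
\end{lemma}
\begin{proof}
By Kozlov's theorem \cite{Koz}, $\ind(C_N)$ is homotopy equivalent to $S^{j-1}\vee S^{j-1}$ if $N=3j$ and to $S^{j-1}$ if $N=3j\pm1$. This is also true for $N=1,2$. The rotation fixes only the empty face, so by the Hopf trace formula $\rho$ has trace $(-1)^j$ on the homology. The trace of $\trho$ is therefore $(-1)^{N+1+j}$, which is $1$ if $N=3j\pm1$ and $-1$ if $N=3j$. In the latter case the two eigenvalues have modulus $1$ and sum $-1$, so they are $e^{\pm2\pi i/3}$.

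The homology has height $2N-3j$, which is $3j$ for $N=3j$ and $3j\pm2$ for $N=3j\pm1$. Every $h\geq1$ arises in this way from exactly one $N$.
\end{proof}

For $\sigma\in\ind(C_n)$ let $e(\sigma)=|\sigma|d(\sigma)/n$, so that $h(\sigma)=2d(\sigma)-3e(\sigma)$. Define
$$G_n(u,v)=\sum_{\sigma\in\ind(C_n)}\frac{u^{d(\sigma)}v^{e(\sigma)}}{1-\epsilon(\sigma)u^{d(\sigma)}v^{e(\sigma)}},\qquad\text{so that}\qquad F_n(t)=G_n(t^2,t^{-3}).$$

\begin{lemma}
\label{lem:traces}
For every $n\geq1$ we have
$$F_n(t)=\sum_{h\geq1}\tr(\trho^n|\CC_h)\,t^h,\qquad G_n(u,-1)=\frac{u-u^2-\vartheta_nu^3}{1+u^3}.$$
\end{lemma}
\begin{proof}
The faces of $\ind(C_N)$ correspond to the $N$-periodic subsets of $\zet$ without two consecutive elements. Take such a subset with least period $d$ and with $e$ elements per period, and let $N=jd$. The rotation by $d$ permutes the $je$ vertices of the face as the $e$-th power of a $je$-cycle, which has sign $(-1)^{e(j-1)}$. Hence
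\begin{equation}
\label{eq:sign}
\trho^{\,d}\ \text{ multiplies this face by }\ (-1)^{d(jd+1)+e(j-1)}=(-1)^{(d-e)(j-1)}.
\end{equation}
The corresponding diagonal entry of $\trho^n$ is zero unless $d\mid n$. If $d\mid n$ then the same subset of $\zet$ defines a face $\sigma\in\ind(C_n)$, and the entry is $\epsilon(\sigma)^{j-1}$. Summing over $\sigma$ and $j\geq1$ gives
$$G_n(u,v)=\sum_{p+2q\geq1}\tr(\trho^n|\CC(p,q))\,u^{p+2q}v^q.$$
The substitution $u=t^2$, $v=t^{-3}$ yields the first formula. For $v=-1$ the Hopf trace formula allows us to replace chains by homology. Lemma~\ref{lem:homology} then gives $G_n(u,-1)=(u-u^2-\vartheta_nu^3)(1-u^3+u^6-\cdots)$.
\end{proof}

\section{The transfer matrix: Words}
\label{sect:words}

We write $T$ for all the maps $T_m$. Let $V_{-1}$, like $V_0$, be spanned by the empty set, with $T=1$, and let $V_m=0$ for $m<-1$. Define
$$x:V_{m-1}\to V_m,\quad x\sigma=\sigma,\qquad\qquad y:V_{m-2}\to V_m,\quad y\sigma=\sigma\cup\{m\},$$
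and let $\bar x,\bar y$ be their transposes. Then $\bar xx=1$, and $x\bar x+y\bar y=1$ on $V_m$ for $m\geq0$. By checking whether the last vertex is occupied we get
\begin{equation}
\label{eq:basic}
\bar xTx=T,\qquad Ty=-xTx,\qquad \bar yT=\bar xT\bar x .
\end{equation}
We will use five further operators:
$$\alpha=xTx,\qquad\beta=T^2x,\qquad\bar\alpha=\bar xT\bar x,\qquad\bar\beta=\bar xT^2,\qquad\gamma=\bar\alpha\alpha=\bar xT^2x .$$
They change $m$ by $2$, $1$, $-2$, $-1$ and $0$, respectively. By \eqref{eq:basic} the four blocks of $T^2$ are
\begin{equation}
\label{eq:blocks}
\bar xT^2x=\gamma,\qquad\bar xT^2y=-\beta,\qquad\bar yT^2x=\bar\beta,\qquad\bar yT^2y=-\gamma .
\end{equation}

\begin{lemma}
\label{lem:relations}
We have $\bar\alpha\alpha=1$ on $V_{-1}$ and $\bar\alpha\alpha=-\alpha\bar\alpha$ on $V_m$ for $m\geq0$. On every $V_m$,
$$\bar\alpha\beta=-\beta\bar\alpha,\qquad\bar\beta\alpha=-\alpha\bar\beta,\qquad\bar\beta\beta=\gamma^2-\beta\bar\beta .$$
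\end{lemma}
\begin{proof}
The first claim is clear. By \eqref{eq:basic}, on $V_m$ with $m\geq0$ we have
$$\gamma=\bar xT(x\bar x+y\bar y)Tx=T^2-Tx\bar xT=Ty\bar yT=-\alpha\bar\alpha .$$
It follows that $\bar\alpha\beta=\bar xT\gamma=-\bar xT\alpha\bar\alpha=-\beta\bar\alpha$ for $m\geq0$, while for $m=-1$ both sides map to $V_{-2}=0$. For all $m\geq-1$ we get $\bar\beta\alpha=\gamma Tx=-\alpha\bar\alpha Tx=-\alpha\bar\beta$, because here $\gamma$ acts on $V_{m+1}$. Finally, $\bar\beta\beta=\bar xT^2(x\bar x+y\bar y)T^2x=\gamma^2-\beta\bar\beta$ by \eqref{eq:blocks}.
\end{proof}

\begin{remark}
The operators $\alpha,\beta,\bar\alpha,\bar\beta$ are modelled on the four edge directions $(1,\pm2)$, $(2,\pm1)$ of Jonsson's rhombus tilings \cite{JonRhombus}. Lemma~\ref{lem:relations} is an operator version of the leaf removals and of the splitting of blocks of length three in \cite[Sect.~4]{Ada}.
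\end{remark}

Define linear maps $\theta:R_{m+1}\to V_m$ recursively on words by
$$\theta(1)=\emptyset\in V_{-1},\qquad\theta(aw)=(-1)^{q(w)}\alpha\,\theta w,\qquad\theta(bw)=\beta\,\theta w .$$

\begin{lemma}
\label{lem:theta}
The maps $\theta$ are isomorphisms, and for $w\in R(p,q)$ we have
$$\bar\alpha\,\theta w=(-1)^{p+q-1}\theta(rw),\qquad\gamma\,\theta w=(-1)^p\theta(cw),\qquad\bar\beta\,\theta w=\theta(r^2\partial w).$$
\end{lemma}
\begin{proof}
For the first formula move $\bar\alpha$ past all letters of a word except the last, using Lemma~\ref{lem:relations}. Each move costs a sign. On $V_{-1}$ we then use $\bar\alpha\alpha=1$ or $\bar\alpha\beta=0$. For the empty word both sides vanish. The second formula follows from the first, because $\gamma\,\theta w=(-1)^q\bar\alpha\,\theta(aw)$.

The third formula is trivial for the empty word. Every word occurring in $\partial w$ has at least two letters, so Lemma~\ref{lem:rules}.b) gives
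$$r^2\partial(aw)=a\,r^2\partial w,\qquad r^2\partial(bw)=r^2(aaw)-b\,r^2\partial w=c^2w-b\,r^2\partial w .$$
If the formula holds for $w\in R(p,q)$ then, since $r^2\partial w\in R(p,q-1)$, Lemma~\ref{lem:relations} gives
\begin{align*}
\bar\beta\,\theta(aw)&=(-1)^{q-1}\alpha\,\theta(r^2\partial w)=\theta(a\,r^2\partial w),\\
\bar\beta\,\theta(bw)&=\gamma^2\theta w-\beta\,\theta(r^2\partial w)=\theta(c^2w-b\,r^2\partial w).
\end{align*}
So it holds in general by induction.

Both $R_{m+1}$ and $V_m$ have dimension $1$ for $m=-1,0$, and their dimensions satisfy the Fibonacci recursion. It remains to prove that $\theta$ is injective, which we do by induction on the height. Suppose that $w$ has positive height and $\theta w=0$. Applying $\bar\alpha$ and $\bar\beta$ we get $rw=0$ and $r^2\partial w=0$. By Lemma~\ref{lem:rules} this forces $sw=0$ and then $w=0$.
\end{proof}

For $p,q\geq0$ let $E(p,q)=R(p,q)\oplus R(p,q-1)$, and define an endomorphism $M$ of $E(p,q)$ by
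$$M(u,v)=(cu+bv,\ -r^2\partial u-cv).$$

\begin{proposition}
\label{prop:split}
For $m\geq0$ there is an isomorphism $V_m\cong\bigoplus_{2p+q=m}E(p,q)$ under which $T^2$ acts on $E(p,q)$ as $(-1)^pM$.
\end{proposition}
\begin{proof}
Send $(u,v)\in E(p,q)$ to $x\,\theta u-(-1)^py\,\theta v$. This is an isomorphism because $V_m=xV_{m-1}\oplus yV_{m-2}$. By \eqref{eq:blocks} and Lemma~\ref{lem:theta},
\[
T^2\big(x\,\theta u-(-1)^py\,\theta v\big)=(-1)^px\,\theta(cu+bv)+y\,\theta(r^2\partial u+cv),
\]
which is the image of $(-1)^pM(u,v)$.
\end{proof}

The first component of $M$ is that of the rotation in \eqref{eq:Drho}, but the second is not. We now show that $M$ is an extension of two rotations, coming from cycles whose lengths differ by three. Define
$$\Psi:\KK(p+1,q)\to E(p,q),\qquad\Psi(\varphi,\psi)=(r\varphi,r\psi).$$
For $q\geq2$ define
$$\Phi_0:E(p,q)\to\CC(p,q-1),\qquad\Phi_0(u,v)=(cv+su,\ sv)=\rho(v,0)+(su,0),$$
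and put $\Phi=D\Phi_0$. For $q\leq1$ put $\Phi=0$.

\begin{proposition}
\label{prop:exact}
For all $p,q\geq0$ the sequence
$$0\longrightarrow\KK(p+1,q)\xrightarrow{\ \Psi\ }E(p,q)\xrightarrow{\ \Phi\ }\BB(p+2,q-2)\longrightarrow0$$
is exact. Moreover $M\Psi=\Psi\rho$ and $\Phi M=-\rho\Phi$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:rules} throughout.

\emph{The image and kernel of $\Phi$.} Since $s$ is onto, so is $\Phi_0$, and hence so is $\Phi$. For $(u,v)\in E(p,q)$ set
$$\xi=a\,\partial v+(\partial su)a .$$
If $q\geq2$ then $\Phi(u,v)=\rho(\partial v,0)+(\partial su,0)=(c\partial v+\partial su,\ s\partial v)$. On the other hand $r\xi=c\partial v+\partial su$ and $s\xi=a\,s\partial v$. Therefore $\Phi(u,v)=0$ if and only if $\xi=0$. This remains true for $q\leq1$, when both vanish.

\emph{The image and kernel of $\Psi$.} Fix $(u,v)\in E(p,q)$. A chain $(\varphi,\psi)\in\CC(p+1,q)$ with $r\varphi=u$ and $r\psi=v$ is specified by a free choice of $s\varphi$ and $s\psi$. It is a cycle if and only if $\partial\varphi+a\psi a=0$, as this equation implies $\partial\psi=0$. Applying $r$ and $s$, we see that the equation is equivalent to
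$$\partial u+(s\varphi)a+a\psi=0,\qquad\partial s\varphi=0 .$$
Apply $r$ and $s$ once more to the first of these. We find that $(\varphi,\psi)$ is a cycle if and only if
\begin{equation}
\label{eq:three}
s\varphi=-r\partial u-av,\qquad a\,s\psi=\partial su,\qquad\partial s\varphi=0 .
\end{equation}
The first two equations determine $s\varphi$ and $s\psi$, so $\Psi$ is injective. We have $\partial r\partial u=-(s\partial u)a=(\partial su)a$, so in the presence of the first equation the third one says that $\xi=0$. If $\xi=0$ then $\partial su=-c\partial v=-a\,r\partial v$, so the second equation has the solution $s\psi=-r\partial v$. Thus $(u,v)$ lies in the image of $\Psi$ if and only if $\xi=0$. This proves exactness.

\emph{Compatibility of $\Psi$ with $M$.} For a cycle $(\varphi,\psi)$ with image $(u,v)$, the first equation in \eqref{eq:three} gives
$$\Psi\rho(\varphi,\psi)=(r(au)+bv,\ rs\varphi)=(cu+bv,\ -r^2\partial u-cv)=M(u,v).$$

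\emph{Compatibility of $\Phi$ with $M$.} We may assume $q\geq2$, so $u$ and $v$ have no constant term. Then
\begin{align*}
\Phi_0M(u,v)&=(-cr^2\partial u-c^2v+scu-b\,sv,\ -sr^2\partial u-scv),\\
\rho\Phi_0(u,v)&=(c^2v+csu+b\,sv,\ scv+s^2u).
\end{align*}
Their sum is $(scu-cw,\ -sw)$, where
$$w=r^2\partial u-su=r\partial ru=\partial r^2u+(sru)a .$$
Now $c((sru)a)=a\,sru=scu$ and $s((sru)a)=0$. Hence the sum equals
$$-(c\partial r^2u,\ s\partial r^2u)=-\rho(\partial r^2u,0).$$
This is a cycle, so applying $D$ gives $\Phi M+\rho\Phi=0$.
\end{proof}

\begin{theorem}
\label{thm:exact}
For every $m\geq0$ there is an exact sequence
$$0\longrightarrow\KK_{m+2}\longrightarrow V_m\longrightarrow\BB_{m+2}\longrightarrow0$$
which intertwines $T_m^2$ on the middle term with $\trho$ on the outer terms.
\end{theorem}
\begin{proof}
We have $\trho=(-1)^p\rho$ on $\KK(p+1,q)$ and $\trho=-(-1)^p\rho$ on $\BB(p+2,q-2)$. So Proposition~\ref{prop:exact} intertwines $(-1)^pM$ with $\trho$ at both ends. Take the direct sum over $2p+q=m$ and use Proposition~\ref{prop:split}.

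It remains to check that the missing summands vanish. We have $\BB(p',q')=0$ for $p'<2$, since $D$ raises the first index by $2$. Also $\KK(0,m+2)=0$, because $\CC(0,m+2)$ is spanned by two disjoint simplices of positive dimension.
\end{proof}

\section{An example: $m=4$}
\label{sect:example}

The space $V_4$ has dimension $8$. The table shows its three summands, with the eigenvalues of $\trho$ on the subspace and on the quotient given by Proposition~\ref{prop:exact}.
\begin{center}
\begin{tabular}{l|c|ll|ll}
summand & dimension & \multicolumn{2}{c|}{subspace} & \multicolumn{2}{c}{quotient}\\ \hline
$E(2,0)$ & $1$ & $\KK(3,0)$: & $1$ & $0$ & \\
$E(1,2)$ & $5$ & $\KK(2,2)$: & $\pm1,\ e^{\pm2\pi i/3}$ & $\BB(3,0)$: & $1$\\
$E(0,4)$ & $2$ & $0$ & & $\BB(2,2)$: & $\pm1$
\end{tabular}
\end{center}
Here $\KK(3,0)=\BB(3,0)$ is spanned by the empty face of $\ind(C_3)$. The space $\BB(2,2)$ is spanned by the boundaries of the two triangles of $\ind(C_6)$, which the rotation interchanges. The quotient $\KK(2,2)/\BB(2,2)$ is the homology of $\ind(C_6)$. Adding up the $n$-th powers of the eigenvalues we get
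$$Z(P_4\times C_{2n})=4+2(-1)^n+\vartheta_n .$$
For $n=1,\ldots,7$ this gives $1,5,4,5,1,8,1$, in agreement with \cite[Table~1]{Ada}.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:columns} and \ref{thm:rows}}
\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z_m=Z(P_m\times C_{2n})=\tr(T_m^2)^n$, and write $[X]$ for the trace of $\trho^n$ on a space $X$. By Theorem~\ref{thm:exact} and \eqref{eq:CKB},
$$z_m=2[\BB_{m+2}]+[\HH_{m+2}],\qquad[\CC_h]=[\BB_h]+[\HH_h]+[\BB_{h+3}].$$
By Lemma~\ref{lem:homology} we have $[\HH_{h+3}]=[\HH_h]$, and therefore
\begin{equation}
\label{eq:recursion}
z_m+z_{m-3}=2[\CC_{m-1}],\qquad m\geq3 .
\end{equation}
Since $\BB_1=\BB_2=\BB_3=0$, the initial values are $z_0=1$, $z_1=\vartheta_n$ and $z_2=2[\CC_1]-1$. Thus
$$(1+t^3)f_{2n}(t)=1+\vartheta_nt-t^2+2t\sum_{h\geq1}[\CC_h]\,t^h,$$
and Lemma~\ref{lem:traces} completes the proof.
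\end{proof}

All poles of $F_n$ are simple and lie at roots of unity. At a zero $t_0$ of $1-\epsilon t^h$, where $\epsilon=\pm1$, we have
\begin{equation}
\label{eq:residue}
\lim_{t\to t_0}\Big(1-\frac{t}{t_0}\Big)\frac{t^h}{1-\epsilon t^h}=\frac{\epsilon}{h}.
\end{equation}
Moreover $F_n$ is bounded at infinity, so $f_{2n}$ vanishes there and its partial fraction expansion has no polynomial part. The next lemma deals with the factor $1+t^3$.

\begin{lemma}
\label{lem:regular}
If $t_0^3=-1$ and no denominator $1-\epsilon(\sigma)t^{h(\sigma)}$ of $F_n$ vanishes at $t_0$, then $t_0$ is not a pole of $f_{2n}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:traces}, $F_n(t_0)=G_n(t_0^2,-1)=(t_0^2-t_0^4-\vartheta_n)/2$. Hence $2t_0F_n(t_0)=-1+t_0^2-\vartheta_nt_0$, and the numerator in Theorem~\ref{thm:main} vanishes at $t_0$.
\end{proof}

\begin{proof}[Proof of \ref{thm:columns}.a)]
As $n$ is odd, we have $h(\sigma)\equiv|\sigma|\pmod2$. So each denominator of $F_n$ is either $1-t^h$ with $h$ odd or $1+t^h$ with $h$ even. The zeroes of the former are roots of unity of odd order, and those of the latter have order divisible by $4$. The zeroes of $1+t^3$ have order $2$ or $6$, so by Lemma~\ref{lem:regular} they are not poles of $f_{2n}$. Hence $f_{2n}$ has the same poles as $F_n$, all simple. It follows that $z_m$ is periodic and that its least period is the least common multiple of the multiplicative orders of the poles.

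Summands of $F_n$ with a common pole have the same $\epsilon$, so by \eqref{eq:residue} no pole cancels. The least period is therefore the least common multiple of the numbers $h(\sigma)$ for $|\sigma|$ odd and $2h(\sigma)$ for $|\sigma|$ even. We have $h(\emptyset)=2$. If $|\sigma|=k$ with $1\leq k<n/2$ then $h(\sigma)$ divides $2n-3k$, with equality for $\sigma=\{0,2,\ldots,2k-2\}$.
\end{proof}

\begin{proof}[Proof of \ref{thm:columns}.b)]
In view of Theorem~\ref{thm:main} we only need to show that $F_n$ has a pole at some $t_0=-\zeta$ with $\zeta^3=1$. We will prove that
$$\Gamma=\sum_{t_0^3=-1}\ \lim_{t\to t_0}\Big(1-\frac{t}{t_0}\Big)F_n(t)\neq0 .$$
Consider $\sigma\in\ind(C_n)$ of size $k$, with parameters $d,e,h,\epsilon$, and let $g=n/d$. Then $k=ge$, $\epsilon=(-1)^k$ and $h=2d-3e=(2n-3k)/g$. Hence $\epsilon t_0^h=(-1)^{(g-1)e}\zeta^{2d}$, which equals $1$ exactly when $(g-1)e$ is even and $\zeta^d=1$. By \eqref{eq:residue},
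$$\Gamma=\sum_{k=0}^{n/2}\frac{(-1)^kA_k}{2n-3k},\qquad A_k=\sum_{\substack{|\sigma|=k\\(g-1)e\text{ even}}}g\cdot\gcd(3,d)\in\zet .$$
For $n=2,4,6$ this gives $\Gamma=\frac12-2$, $\ \frac12-\frac45$ and $\frac12-2+3-2$, respectively, all nonzero. For $n\geq8$ we find a prime $\ell$ such that exactly one summand has negative $\ell$-adic valuation. Recall that $C_n$ has $\frac{n}{n-k}\binom{n-k}{k}$ independent sets of size $k$.

Suppose that $3\nmid n$. Breusch \cite{Breusch} proved that for $X\geq7$ each of the classes $1$ and $2$ modulo $3$ contains a prime between $X$ and $2X$. So there is a prime $\ell=2n-3k$ with $n<\ell<2n$. It divides no other denominator. We have $\gcd(n,k)=1$, so $g=1$ for all faces of size $k$ and $A_k=\frac{n}{n-k}\binom{n-k}{k}$. This number is not divisible by $\ell$, as $\ell>n$.

Now suppose that $n=3n'$ with $n'\geq4$. By Bertrand's postulate there is a prime $\ell=2n'-k$ with $0<k<n'$. Again it divides only the denominator $2n-3k=3\ell$. We have $\gcd(n',k)=1$. So for a face of size $k$ either $g=1$ and $d=n$, or else $g=3$, $3\mid k$ and $d=n'$ is prime to $3$. In both cases $(g-1)e$ is even and $g\cdot\gcd(3,d)=3$. Since $n-k=\ell+n'$, we get
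$$A_k=\frac{9n'}{\ell+n'}\binom{\ell+n'}{k}.$$
This is not divisible by $\ell$, because $\ell>3$ and $k<n'<\ell$.
\end{proof}

\begin{proof}[Proof of \ref{thm:columns}.c)]
If $|\sigma|=k$ with $1\leq k<n/2$ then the denominator of $F_n$ indexed by $\sigma$ divides $1-t^{4n-6k}$. For $\sigma=\emptyset$ it is $1-(-1)^nt^2$. If $n$ is even and $|\sigma|=n/2$ it is $1\pm t$, which divides $1-t^2$. This accounts for all poles with $t^3\neq-1$, and for odd $n$ there are no others.

Let $n\geq4$ be even. The factors $1-t^2$ and $1-t^{4n-6}$ both vanish at $-1$. If $3\mid n$ then the factors with $k=1,2$ both vanish at $e^{\pm\pi i/3}$. If $3\nmid n$ then no $h(\sigma)$ is divisible by $3$, so $e^{\pm\pi i/3}$ are not poles by Lemma~\ref{lem:regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rows}]
Part a) follows from Theorem~\ref{thm:exact}, since $\trho$ has finite order on $\CC_{m+2}$.

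In b) the polynomials $Q_0,Q_1,Q_2$ are computed directly. For $m\geq3$ we have
$$-\log\big(Q_m(z)Q_{m-3}(-z)\big)=\sum_{n\geq1}\big(Z(P_m\times C_n)+(-1)^nZ(P_{m-3}\times C_n)\big)\frac{z^n}{n}.$$
The terms with odd $n$ vanish by \eqref{eq:jonsson}, and those with even $n$ are given by \eqref{eq:recursion}. Hence
$$Q_m(z)Q_{m-3}(-z)=\det(1-z^2\trho\,|\,\CC_{m-1}).$$
The rotation orbits of faces in $\CC_{m-1}$ are the cyclic words of height $m-1$. Writing $2$ for $a$ and $1$ for $b$ turns them into the sequences $w$ of the statement. If the primitive part of $w$ has $p$ twos and $q$ ones, then $d=p+2q$ and $e=q$ in \eqref{eq:sign}. So the orbit contributes the factor $\pi_w(z)$ to the determinant.

For c) consider a summand $E(p,q)$ of $V_m$ and put $N=p+2q-2$. The map $T^2$ is diagonalizable on the subspace $\KK(p+1,q)$, where its order divides $N+3$. If $q\leq1$ this subspace is all of $E(p,q)$. Otherwise $T^2$ has order dividing $N$ on the quotient. So the Jordan blocks of $T^2$ have size at most two, and a block of size two requires an eigenvalue $\lambda$ with $\lambda^N=\lambda^{N+3}=1$. Then $\lambda^3=1$, and $\lambda=1$ unless $3\mid N$. Since $2N\equiv m-1\pmod3$, the last condition means $m\equiv1\pmod3$. Finally, squaring a Jordan block with eigenvalue $\mu\neq0$ gives a matrix similar to a block of the same size with eigenvalue $\mu^2$.
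\end{proof}

\begin{remark}
For circumferences $3$, $5$ and $7$, adding a suitable fixed number of rows changes the independence complex by an iterated suspension, up to homotopy \cite[Thm.~1.1]{Ada}. A suspension changes the sign of $Z$. So by Theorem~\ref{thm:columns} there is no such recursion for any circumference divisible by $4$. For the other even circumferences, twice the number of added rows would have to be a multiple of the period in part a).
\end{remark}

\section{Necklaces}
\label{sect:neck}

Adamaszek proposed to approach the denominators of $f_{2n}$ through a dynamical system, which we recall from \cite[Sect.~7]{Ada}. Although we did not need it above, his conjecture about this system has a short proof.

Let $n$ be even and $k\geq1$. A \textbf{$(k,n)$-necklace} consists of $2k$ stones on a circle of length $n$, each carrying a tangent vector from $\{\pm1,\pm2\}$, with signs alternating around the circle. If two neighbours face away from each other, their distance is odd. If they face each other, their distance is at least $3$, it becomes odd after adding the lengths of both vectors, and it can equal $3$ only when both lengths are $1$.

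The \textbf{necklace transformation} $\tau$ (denoted $T$ in \cite{Ada}) has three steps. First every stone moves by its vector. Next the vectors are changed by $2\leftrightarrow-1$ and $-2\leftrightarrow1$. Finally, whenever two neighbours face each other at distance $3$, their vectors are shortened to length $1$. The stones keep their cyclic order and the result is again a $(k,n)$-necklace \cite{Ada}.

\begin{theorem}
\label{thm:neck}
The map $\tau^{n-3k}$ takes every $(k,n)$-necklace to a rotation of itself.
\end{theorem}

The proof uses the classical device of contracting hard rods to points, so that they move freely (see e.g.\ \cite{Jepsen}).

\begin{proof}
Lift the stones to an increasing sequence $(x_i)_{i\in\zet}$ with $x_{i+2k}=x_i+n$, and let $v_i$ be their vectors. Put $L=n-3k$ and
$$Y_i=x_i+\frac{v_i}{2}-\frac{3i}{2},\qquad u_i=\begin{cases}\phantom{-}1/2&\text{if }v_i\in\{2,-1\},\\-1/2&\text{if }v_i\in\{-2,1\}.\end{cases}$$
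Then $Y_{i+2k}=Y_i+L$. Neighbours which face each other with vectors of total length $2$, $3$, $4$ are at distance at least $3$, $4$, $5$, respectively. Neighbours which face away are at distance at least $1$. In every case $Y_{i+1}-Y_i\geq1/2$. So the $Y_i$ are increasing and $L>0$.

The third step of $\tau$ affects exactly those pairs which originally had $x_{i+1}-x_i=1$ and $(v_i,v_{i+1})=(-1,1)$. Call them colliding pairs. For a stone outside these pairs, $\tau$ replaces $(Y_i,u_i)$ with $(Y_i+u_i,u_i)$. In a colliding pair we have $Y_{i+1}=Y_i+\frac12$ and $(u_i,u_{i+1})=(\frac12,-\frac12)$. Here $\tau$ keeps $Y_i$ and $Y_{i+1}$ and interchanges $u_i$ with $u_{i+1}$. In both cases the \emph{set} $\{(Y_i,u_i)\}$ is transformed by the free motion $(Y,u)\mapsto(Y+u,u)$.

Let $l$ be the number of stones on the circle with $u_i<0$. It is preserved by $\tau$, and each application of $\tau$ adds $u_1+\cdots+u_{2k}=k-l$ to $Y_1+\cdots+Y_{2k}$.

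Use primes for the data after $L$ steps. Every point of the set has moved by $\pm L/2$ and the set is $L$-periodic, so as a whole it has been translated by $L/2$. Hence for some integer $j$ and all $i$,
$$Y_i'=Y_{i-j}+L/2,\qquad u_i'=u_{i-j}.$$
Summing over $i=1,\ldots,2k$ gives $L(k-l)=kL-jL$, so $j=l$.

Let $n_v$ be the number of stones with vector $v$. Adding up the distances between neighbours shows that $n\equiv n_1+n_{-1}\pmod2$. As $n$ is even,
$$l=n_1+n_{-2}=n_1+k-n_{-1}\equiv k\equiv L\pmod2 .$$
The sign of a vector alternates both with $i$ and with each step, so $v_i'$ and $v_{i-l}$ have the same sign. Together with $u_i'=u_{i-l}$ this gives $v_i'=v_{i-l}$. Therefore $x_i'=x_{i-l}+(L+3l)/2$ for all $i$, and the necklace has been rotated.
\end{proof}

\section{Appendix}

\subsection*{Table 1} The first functions $F_n(t)$ of Theorem~\ref{thm:main}.
\begin{align*}
F_1&=\frac{t^2}{1+t^2}, & F_2&=\frac{t^2}{1-t^2}+\frac{2t}{1+t},\\
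F_3&=\frac{t^2}{1+t^2}+\frac{3t^3}{1-t^3}, & F_4&=\frac{t^2}{1-t^2}+\frac{4t^5}{1+t^5}+\frac{2t}{1-t},\\
F_5&=\frac{t^2}{1+t^2}+\frac{5t^7}{1-t^7}+\frac{5t^4}{1+t^4}, & F_6&=\frac{t^2}{1-t^2}+\frac{6t^9}{1+t^9}+\frac{6t^6}{1-t^6}+\frac{3t^3}{1-t^3}+\frac{2t}{1+t}.
\end{align*}

\subsection*{Table 2} The next polynomials $Q_m(z)$ given by Theorem~\ref{thm:rows}.b).
\begin{align*}
Q_3&=(1-z)(1+z^4), & Q_4&=(1-z)(1+z^3)(1-z^4),\\
Q_5&=(1+z^4)(1-z^{10})/(1+z), & Q_6&=(1-z^4)^2(1-z^{14})/(1+z).
\end{align*}

\end{document}
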